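# On Barter and Money in Heterogeneous Dynamic Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents arrive over time to an exchange market, each with an item to give and a request to be filled. With money, or any other record of debts, an agent may give and receive at different times. Under barter she may not. We ask how much waiting this restriction causes when the types, their frequencies and their compatibility probabilities are arbitrary.

We prove that it costs only a constant factor. If what an agent owns is independent of what she wants, any policy that separates giving from receiving can be converted into one that uses only exchange cycles, and the average waiting time grows by at most an absolute constant factor. The result extends to bounded dependence. A single chain started by one altruist achieves the same order whenever some class of similar items is common, for example when items are classified by blood type. Some restriction on dependence is necessary: there are markets in which money gives waiting time $W$ and barter needs at least order $W\log W$.

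## 1 Introduction

This paper studies how the matching technology limits the speed of a dynamic exchange market. In kidney exchange, transplants are organized in cycles of patient-donor pairs or in chains started by altruistic donors. The most permissive technology is *unpaired exchange*, in which any available item may go to any compatible agent at any time. It provides all the freedom of timing that money could provide, so it is the natural benchmark.

Anderson et al. (2017) and Ashlagi et al. (2019) showed that chains can be far faster than short cycles. In their models, with one or two types, chains attain the best possible scaling as a compatibility probability tends to zero. This leaves a basic question. Is the efficiency of long exchanges a feature of these models, or a property of exchange markets in general?

We show that it is general. We allow arbitrary type spaces and take no limit in the compatibility probabilities. Write $W$ for the optimal average waiting time under unpaired exchange.

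**Cycle matching.** If items and requests are independent, cycles of unrestricted length achieve waiting time at most $CW$, with the same constant $C$ in every market. This includes markets with infinitely many types, with heavy-tailed difficulty, or with bottlenecks arbitrarily close to overload. Under bounded dependence, $C$ depends only on the bound.

**Chain matching.** One never-ending chain, with no cycles at all, achieves $O(W)$ if the altruist's item belongs to a common class of similar items. Without any such class, one new altruist per $W$ arrivals is enough.

**Strong dependence.** If what agents own nearly determines what they want, barter can be slower than money by a logarithmic factor.

The main difficulty is that no formula for $W$ is available, so we must work with an unpaired policy about which we know only its average waiting time. Simply executing long cycles when they appear is unsafe. Doing so may consume items that a bottleneck needs, and it leaves behind a biased pool on which the unpaired policy has no guarantee.

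Instead, we simulate the unpaired policy and treat its matches as tentative. We then rearrange them while covering *exactly the same* items and requests, so that the simulation is undisturbed. There is room to do so because a fast policy mostly pairs agents who arrive close together in time. The arrival order is random, so the same agents must admit exponentially many other pairings. We show that, with constant probability, one of these closes a cycle containing a constant fraction of them.

### 1.1 Related work

Anderson et al. (2017) study a homogeneous market with compatibility probability $p$. They obtain waiting times of order $p^{-2}$, $p^{-3/2}$ and $p^{-1}$ for two-way cycles, three-way cycles and a chain. Blum and Mansour (2020) give linear-time chain policies of order $p^{-1}$ in that model. Ashlagi et al. (2019), our starting point, analyze myopic policies with hard- and easy-to-match agents and ask how much such policies lose. We determine this loss up to an absolute constant for their chain policy when easy agents accept every item.

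Akbarpour et al. (2020) introduce unpaired kidney exchange, building on the view of money as memory (Kocherlakota, 1998). They show in their model that it is close to optimal and substantially faster than the standard pairwise and chain algorithms. We compare the best policies under each technology. To our knowledge, no such comparison was known for general type structures.

Several of our tools have precedents. Postponing the inspection of compatibilities is central to Ashlagi et al. (2019), and Blum and Mansour (2020) place old agents between fresh ones. Permanent inequalities are a standard tool for cycles in regular graphs; see Krivelevich (2012) and, for sequential exposure of a matching, Christoph et al. (2025). Our pruning step resembles the filtering of Krivelevich, Lubetzky and Sudakov (2013). The counting in Lemma 2 is in the spirit of Frankston et al. (2021).

### 1.2 Organization

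Section 2 gives the model and Section 3 the results. Section 4 describes the policy and analyzes it using two combinatorial lemmas. Section 5 discusses limitations. The appendices contain the remaining proofs.

## 2 Model

In each period $t=1,2,\dots$ one agent arrives to an initially empty market. She has an *item* of type $X_t$ and a *request* of type $Y_t$. The pairs $(X_t,Y_t)$ are i.i.d. with law $\mu$ on a product of standard Borel spaces.

Given the types, item $s$ is compatible with request $t$ with probability $p(X_s,Y_t)$, independently over all $(s,t)$. Here $p$ is any measurable function into $[0,1]$. No agent may receive her own item, although for convenience the compatibility coin is also tossed for $s=t$.

A policy observes the types and compatibilities of the agents who have arrived, and may randomize. An agent is matched when she receives a compatible item. Let $Q_t$ be the number of unmatched agents at the end of period $t$. In line with Little's law, the *average waiting time* of a policy $\pi$ is
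$$w(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbf E[Q_t].$$

**Definition 1 (Technologies).** Each of the following quantities is the infimum of $w(\pi)$ over the indicated policies.

- $W$, *unpaired exchange.* At any time the policy may *link* an unlinked item to a compatible unlinked request of another agent, who is thereby matched.
- $W_{\rm cyc}$, *cycles.* Waiting agents who form a directed cycle of any length may exchange simultaneously.
- $W_{\rm ch}$, *one chain.* There is one bridge agent, initially an altruist. A chain-segment is a directed path from the bridge through waiting agents. These agents are matched, and the last becomes the bridge.
- $W_\tau$, *periodic altruists.* Every $\tau$ periods an altruist arrives with an independent item distributed as $X_1$. She may start one chain-segment, then or later. Its last item is discarded.

Under unpaired exchange, the numbers of unlinked items and unlinked requests are always equal. If $Q_{t-1}=0$ then $Q_t=1$, so $W\ge1/2$.

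An unpaired policy can imitate any policy that uses cycles and $d$ never-ending chains, by leaving the recipients of the $d$ altruistic items unmatched. Every such policy therefore has
$$w\ge W-d. \tag{1}$$

**Definition 2.** Let $\mu_X,\mu_Y$ be the marginals of $\mu$, and let $\mu^\times=\mu_X\otimes\mu_Y$. For $\alpha\in(0,1]$, the market is *$\alpha$-independent* if $\mu$ has a density with values in $[\alpha,1/\alpha]$ with respect to $\mu^\times$.

For $\gamma\in(0,1]$, a set $\mathcal X_0$ of item types is a *$\gamma$-class* if $\mu_X(\mathcal X_0)\ge\gamma$ and $p(x,y)\ge\gamma\, p(x',y)$ for all $x,x'\in\mathcal X_0$ and all $y$.

The models of Anderson et al. (2017) and Ashlagi et al. (2019), observed at arrival epochs, have $\alpha=\gamma=1$.

### 2.1 Motivating application: kidney exchange

In the usual model, $X$ is the donor's blood type and $Y$ records the patient's blood type and sensitization. The most frequent donor blood type is a $1/4$-class, whatever the distribution of sensitization.

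Selection into the pool makes $X$ and $Y$ dependent. If patients and donors are drawn independently, and each combination enrolls with probability at least $a>0$, the resulting market is $a^2$-independent.

## 3 Main results

### 3.1 Cycle matching

**Theorem 1.** *For every $\alpha$ there is a constant $C(\alpha)$ such that every $\alpha$-independent market satisfies*
$$W\le W_{\rm cyc}\le C(\alpha)\,W.$$

In particular, barter achieves a finite average waiting time in exactly those $\alpha$-independent markets in which money does.

### 3.2 Chain matching

**Theorem 2.** *There are constants $C(\alpha,\gamma)$ and $C(\alpha)$ such that, in every $\alpha$-independent market:*

1. *If the altruist's item belongs to a $\gamma$-class, then $W-1\le W_{\rm ch}\le C(\alpha,\gamma)\,W$.*
2. *With no assumption on the items, $W_\tau\le C(\alpha)(W+\tau)$ for every $\tau$.*

Part 1 applies with $\gamma=1/k$ to any market with $k$ item types and an altruist of the most frequent type. The requests and the function $p$ are unrestricted. By (1), allowing all cycles and up to $W/2$ chains then improves on a single chain by at most a constant factor.

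When only the requests are heterogeneous, the optimal order is explicit.

**Corollary 1.** *Suppose there is one item type, and an agent of type $Y\in(0,1]$ accepts each item with probability $Y$. Let $M=\mathbf E[1/Y]$. For an absolute constant $C$,*
$$M/2\le W\le 600M,\qquad M/2-1\le W_{\rm ch}\le CM.$$

Consider the two-type model of Ashlagi et al. (2019), with arrival rates $\lambda_H,\lambda_E$ and acceptance probabilities $p_H\to0$ and $p_E=1$. By their Proposition 1, the local-search policy *ChainMatch(d)* has mean pool size asymptotic to $\ln(1+\lambda_H/\lambda_E)/p_H$. Here $M\sim\lambda_H/((\lambda_H+\lambda_E)p_H)$. So for fixed $d$, that policy loses a factor of order $\ln(2+\lambda_H/\lambda_E)$ against the best chain policy.

### 3.3 Strong dependence

**Theorem 3.** *For every sufficiently large $n$ there is a market with $W\le13n$ in which every policy using cycles and one chain has $w\ge n\ln n/50$.*

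## 4 Proof ideas and outline of analysis

This section proves the upper bounds of Theorems 1 and 2 for $\mu=\mu^\times$. Appendix C reduces the general case to this one.

We treat the three technologies together. For one chain, an item is *marked* if its type belongs to the given $\gamma$-class. In the other two settings all items are marked and $\gamma=1$.

### 4.1 The *Rewire* policy

Fix an unpaired policy $\pi$ with $w(\pi)<\infty$. We run two independent copies of it, called *simulations*, and feed them items and requests of our choosing. Their links are only tentative.

We call items and requests *ends*. A *string* is a maximal sequence of waiting agents joined by tentative links, each agent's item being linked to the next agent's request. The ends of a string are its first request and its last item. A string is *ready* if neither end has been fed to a simulation. A new arrival is a ready string.

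The constants $K,n_0,\delta,c_1$ below are fixed in Sections 4.2 and 4.3.

**Definition 3 (*Rewire*).** Each round has four stages.

1. **Wait.** Let $P$ be the number of waiting agents. Wait for $n$ arrivals, where $n$ is the least integer with $n\ge P/K+n_0$ that makes the number of ready strings a multiple of three, say $3N$.

2. **Feed.** Assign the ready strings uniformly at random to $N$ left, $N$ middle and $N$ right positions. Independently draw a uniform permutation $\sigma$ of $\{1,\dots,N\}$. Advance both simulations by $N$ steps. At step $i$:
   - simulation 1 receives the item of left string $i$ and the request of middle string $i$;
   - simulation 2 receives the item of middle string $\sigma^{-1}(i)$ and the request of right string $i$.

3. **Rewire.** Two ends are *close* if they were fed to the same simulation in this round, at most $L=\lceil\delta N\rceil$ steps apart. Suppose $m$ middle strings have both ends linked to close ends. These $2m$ links cover $4m$ ends. Look for a perfect matching of compatible pairs on these ends that would create exactly one cycle, with at least $c_1N/2$ of these ends being marked items on the cycle. If there are several, choose by a fixed rule that does not see which strings occupy the positions.

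4. **Execute.** If such a matching was found, proceed as follows.
   - With cycles, adopt the new links and execute the cycle.
   - With chains, let $U$ be the set of requests that the new matching links to marked items on the cycle. If the bridge is compatible with a request in $U$, adopt the new links and run a chain-segment into that request and around the cycle.

   In every other case, keep the old links.

A chain-segment in stage 4 ends at the owner of the displaced marked item. So with one chain the bridge is always marked. With periodic altruists, the $r$th altruist serves as the bridge in round $r$.

Once both ends of a middle string are linked, it joins a left and a right string, possibly from other rounds, to form a ready string. After a rewiring, every affected component other than the cycle runs from a left string to a right string, and is also ready. The two ends of one agent are never unlinked in the same simulation at once, so the simulations never link an agent to herself.

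**Observation 1.** The policy never inspects an end before feeding it. We may therefore generate the process by sampling two infinite i.i.d. input sequences in advance, and giving each fed end the type at its place in the sequence.

Let $\omega$ consist of these sequences, the altruists' types, all compatibility coins, and the internal randomness of the simulations. Then $\omega$ determines both simulations, and each is an ordinary run of $\pi$. Given $\omega$ and the past, the assignment and the permutation in stage 2 are uniform and independent.

### 4.2 Two auxiliary lemmas

Let $H$ be a bipartite graph on $2m$ items and $2m$ requests. Half the vertices of each kind are called *middle*, and the others *outer*. Write $\operatorname{pm}(H)$ for the number of perfect matchings. Given an integer $\Delta$, an item is *balanced* if it has between $\Delta/3$ and $2\Delta/3$ middle neighbors. We call $H$ *flexible* if:

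- its maximum degree is at most $\Delta$, and $\operatorname{pm}(H)\ge(\Delta/e)^{2m}e^{-2m/\Delta}$;
- at most $40m/\Delta$ items are unbalanced;
- at least $\gamma m/2$ middle items are marked.

A perfect matching and a bijection $\sigma$ from middle requests to middle items define a directed graph. It has an arc from each item to its matched request, and from each middle request $q$ to $\sigma(q)$.

**Lemma 1.** *For every $\gamma$ there are $\Delta$, $m_0$ and $c_1\in(0,1)$ with the following property. Let $H$ be flexible with $m\ge m_0$, and let $\sigma$ be uniform. With probability at least $c_1$, some perfect matching of $H$ creates exactly one directed cycle, and this cycle contains at least $c_1m$ marked items.*

The next lemma supplies flexible graphs, however $\pi$ behaves. Consider the $2N$ items and $2N$ requests fed in one round. The middle ones are the requests of simulation 1 and the items of simulation 2. For a set $U$ of requests with types $y_q$, put
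$$g(x,U)=1-\prod_{q\in U}(1-p(x,y_q)),\qquad \bar g(U)=\int_{x\text{ marked}}g(x,U)\,\mu_X(dx).$$

**Lemma 2.** *There are $\delta\in(0,1/80]$, $\xi\in(0,1)$ and $N_0$, depending only on $\gamma$, such that for $N\ge N_0$ the following hold together with probability at least $1/2$.*

*(a) For every $m\ge(1-20\delta)N$ and every matching of close compatible pairs with $m$ pairs in each simulation, the compatibility graph on the covered ends has a flexible spanning subgraph.*

*(b) Every set $U$ of requests adjacent to at least $c_1N/2$ marked items satisfies $\bar g(U)\ge\xi$.*

The lemmas are proved in Appendices A and B. We enlarge $N_0$ so that $N_0\ge\max(2m_0,1/\delta,4/c_1)$. The cycle in stage 3 then contains at least two strings, so rewiring creates no self-links either.

### 4.3 Progress in one round

Set
$$c=\gamma\xi c_1^2/6,\qquad K=8/c,\qquad \kappa=K+1,\qquad n_0=3N_0.$$
With periodic altruists, take $n_0=3N_0+\tau$ instead. The $r$th altruist is then present when needed.

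Let $\mathcal F_r$ be the history seen by the policy at the start of round $r$, and write $P_r,n_r,N_r$ for the values in Definition 3. We also use:

- $S_r=P_r+n_r$, the pool size after stage 1;
- $Z_r$, the number of agents in non-ready strings at the start of the round;
- $D_r$, the number of agents matched in the round;
- $A_r$, the number of unlinked requests after each step, summed over the $N_r$ steps and both simulations.

The definitions give
$$3N_r\le S_r\le\kappa n_r\le3\kappa N_r,\qquad n_r\le P_r/K+2n_0,\qquad S_{r+1}\le4S_r. \tag{2}$$

**Proposition 1.** *In every round,*
$$\mathbf E[D_r\mid\mathcal F_r]\ge c\,(S_r-Z_r)\left(\frac12-\frac{\mathbf E[A_r\mid\mathcal F_r]}{\delta^2N_r^2}\right).$$

*Proof.* Condition on $\mathcal F_r$ and drop the index $r$. Call the round *good* if $A\le\delta^2N^2$ and both conclusions of Lemma 2 hold. By Markov's inequality, the last factor in the statement is a lower bound on the probability of this event.

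Consider a good round. Call an end, old or new, *slow* if it is unlinked after at least $L$ of the round's steps. There are at most $2A/L$ slow ends.

Suppose an end is fed at a step $i$ with $L<i\le N-L$, is not slow, and is not linked to a slow end. It is then linked by step $i+L-1$. Its partner was fed after step $i-L$, since otherwise that partner would be slow. Hence all but $8L+4A/L\le20\delta N$ new ends are linked to close ends, and $m\ge(1-20\delta)N$.

Condition on the simulations through this round, on the compatibilities among the round's ends, and on the set of $4m$ ends used in stage 3. This last conditioning reveals which $m$ middle requests and which $m$ middle items are involved. The bijection that $\sigma$ induces between them remains uniform. By Lemmas 2(a) and 1, stage 3 finds a matching with probability at least $c_1$.

With chains, Lemma 2(b) gives $\bar g(U)\ge\xi$. The requests in $U$ belong to simulation 1. The bridge's item is either altruistic or was fed to simulation 2 in an earlier round. So the coins between the bridge and $U$ have not been inspected.

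A fresh altruist has a compatible request in $U$ with probability $\bar g(U)$. For $x,x'$ in a $\gamma$-class we have $g(x,U)\ge\gamma g(x',U)$. Indeed, retaining each edge of a nonempty set with probability $\gamma$ retains at least one with probability at least $\gamma$. In either case stage 4 succeeds with probability at least $\gamma\xi$.

Thus, given that the round is good, the expected number of executed middle positions is at least $\gamma\xi c_1^2N/2$. The set of these positions is independent of the assignment of strings to positions. Each position holds $(S-Z)/(3N)$ agents in expectation, which proves the claim. ∎

### 4.4 Summing over rounds

Fix $T\ge2n_0$, and let $R$ be the number of rounds that begin after fewer than $T$ arrivals. The event $\{r\le R\}$ belongs to $\mathcal F_r$. By (2), these rounds last at most $3T$ periods, so
$$\sum_{r\le R}S_r\le3\kappa T,\qquad \sum_{r\le R}N_r\le\kappa T.$$

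Let $B$ be the expected total waiting of requests in the first $\lceil\kappa T\rceil$ steps of the two simulations. By Observation 1, $B\le(2\kappa w(\pi)+o(1))T$. Put $V=\mathbf E\sum_{r\le R}S_r^2$, which is finite.

One delayed end can hold up a long string. The next lemma shows that the random assignment keeps this effect under control.

**Lemma 3.** $\ \mathbf E\sum_{r\le R}S_rZ_r\le120\kappa^2\big(B+\sqrt{VB}\big)$.

*Proof.* Identify ends by their places in the input sequences. Let $x(e)$ be the size of the string containing $e$ when it is assigned its position. If that is a middle string, add the size of the left or right string, if any, that the simulation eventually links to its other end. Every non-ready string has an unlinked fed end. Hence $Z_r$ is at most the sum of $x(e)$ over the fed ends that are unlinked at the start of round $r$.

We claim that, for $e$ fed in round $r$,
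$$\mathbf E[x(e)\mid\omega,\mathcal F_r]\le5\kappa. \tag{3}$$
Its own string has mean size at most $S_r/(3N_r)\le\kappa$. If it is a middle string, then $\sigma$ places its other end uniformly among $N_r$ places, and $\omega$ determines the partner of each place.

- Partners fed in earlier rounds lie in disjoint waiting strings. They contribute at most $P_r/N_r\le3\kappa$ in expectation.
- A partner fed in this or a later round belongs to a uniformly chosen ready string of that round. Its conditional mean size is at most $\kappa$.

This proves (3).

Let $t(e)$ be the waiting of $e$ during the first $\lceil\kappa T\rceil$ steps, so that $\mathbf E\sum_e t(e)=2B$. Let $r(e)$ be the round in which $e$ is fed, and let $u(e)$ indicate that $e$ is still unlinked when that round ends. By (2), $S_r\le12\kappa N_{r-1}$ for $r\ge2$, and $Z_1=0$. Therefore
$$\sum_{r\le R}S_rZ_r\le12\kappa\sum_{e:\,r(e)\le R}x(e)\big(t(e)+N_{r(e)}u(e)\big).$$
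For $e$ fed in round $r$, the factor in parentheses is determined by $\omega$ and $\mathcal F_r$, so (3) applies.

If $j$ items fed to one simulation in round $r$ remain unlinked at its end, their waiting in that round is at least $j^2/2$. The same holds for requests. Hence $\sum_{r(e)=r}u(e)\le4\sqrt{2A_r}\le6\sqrt{A_r}$. The expectation in the lemma is thus at most
$$60\kappa^2\Big(2B+2\,\mathbf E\sum_{r\le R}S_r\sqrt{A_r}\Big).$$
The Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of Theorems 1 and 2 for $\mu=\mu^\times$.* Since $P_{r+1}=S_r-D_r$ and $0\le D_r\le S_r$,
$$P_{r+1}^2-P_r^2\le2S_rn_r-S_rD_r.$$
Proposition 1, (2) and the choice $K=8/c$ give
$$\mathbf E[P_{r+1}^2-P_r^2\mid\mathcal F_r]\le-\frac c4S_r^2+4n_0S_r+S_rZ_r+\frac{9\kappa^2}{\delta^2}\mathbf E[A_r\mid\mathcal F_r].$$
Sum over $r\le R$, and use $P_1=0$ and Lemma 3:
$$\frac c4V\le12\kappa n_0T+120\kappa^2\big(B+\sqrt{VB}\big)+\frac{9\kappa^2}{\delta^2}B.$$
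Solving this quadratic inequality in $\sqrt V$ gives
$$\limsup_{T\to\infty}V/T\le C(\gamma)\,(n_0+w(\pi)). \tag{4}$$
Finally, $\sum_{t\le T}Q_t\le\sum_{r\le R}n_rS_r\le\sum_{r\le R}S_r^2$. Taking the infimum over $\pi$ and using $W\ge1/2$ gives the three upper bounds. The lower bounds follow from (1). ∎

## 5 Final comments

Under bounded dependence, long exchanges attain the order of waiting time that money attains. In such markets, a large delay under the best cycle policy reflects scarce compatible items or tight supply, and would persist up to a constant factor under any technology.

Our constants are large, and we make no claim about computational efficiency. The policy is not myopic, and its cycles may be long. The results are therefore consistent with substantial practical gains from unpaired exchange.

Two questions remain open. Can the $\gamma$-class be removed from the single-chain result, for a suitably chosen altruist? And is the logarithmic loss in Theorem 3 the worst possible under arbitrary dependence?

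## References

- Akbarpour, M., J. Combe, Y. He, V. Hiller, R. Shimer and O. Tercieux (2020). Unpaired kidney exchange: overcoming double coincidence of wants without money. NBER Working Paper 27765; later in *Review of Economic Studies*.
- Anderson, R., I. Ashlagi, D. Gamarnik and Y. Kanoria (2017). Efficient dynamic barter exchange. *Operations Research* 65.
- Ashlagi, I., M. Burq, P. Jaillet and V. Manshadi (2019). On matching and thickness in heterogeneous dynamic markets. *Operations Research* 67. arXiv:1606.03626.
- Blum, A. and Y. Mansour (2020). Kidney exchange and endless paths: on the optimal use of an altruistic donor. arXiv:2010.01645.
- Brègman, L. M. (1973). Some properties of nonnegative matrices and their permanents. *Soviet Mathematics Doklady* 14.
- Christoph, M., N. Draganić, A. Girão, E. Hurley, L. Michel and A. Müyesser (2025). Cycle-factors of regular graphs via entropy. arXiv:2507.19417.
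- Egorychev, G. P. (1981). The solution of van der Waerden's problem for permanents. *Advances in Mathematics* 42.
- Falikman, D. I. (1981). Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. *Mathematical Notes* 29.
- Frankston, K., J. Kahn, B. Narayanan and J. Park (2021). Thresholds versus fractional expectation-thresholds. *Annals of Mathematics* 194.
- Kocherlakota, N. (1998). Money is memory. *Journal of Economic Theory* 81.
- Krivelevich, M. (2012). On the number of Hamilton cycles in pseudo-random graphs. arXiv:1111.6261.
- Krivelevich, M., E. Lubetzky and B. Sudakov (2013). Longest cycles in sparse random digraphs. arXiv:1102.3147.

## Appendix A. Proof of Lemma 1

We take $\Delta$ large in terms of $\gamma$, and then $m_0$ large. Here $o(m)$ denotes a quantity of absolute value at most $\varepsilon m$, where $\varepsilon\to0$ as $\Delta\to\infty$.

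Brègman's theorem (1973) states that a bipartite graph with degrees $d_i\ge1$ on one side has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings. Let $\beta\in\{2/3,5/6\}$. By Stirling's formula, a spanning subgraph of $H$ in which $k$ items have degree at most $\beta\Delta$ satisfies
$$\operatorname{pm}\le(\Delta/e)^{2m}\beta^ke^{o(m)}. \tag{5}$$

Put
$$\theta=\Delta^{-1/2},\qquad j_0=2\lfloor\theta m/2\rfloor,\qquad k_0=\lceil\gamma m/50\rceil\le m/48.$$

**The exploration.** We reveal $\sigma$ gradually, while growing a path and deleting edges from a graph $H'$ that initially equals $H$. Each middle vertex is *free*, *dead*, or on the path. Initially all are free. Once the path exists, it starts at an item called the *anchor* and ends at a request called the *tip*.

A free item is *weak* if a uniform perfect matching of $H'$ matches it to a free request with probability less than $1/20$. Repeat the following moves.

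- **Prune**, if there is a weak item $a$. Delete its edges to free requests and reveal $\sigma^{-1}(a)$. If this is the tip, abort. Otherwise declare $a$ and $\sigma^{-1}(a)$ dead.
- **Advance**, if there is no weak item. At the first advance, let $a$ be any free item and make it the anchor. At later advances, reveal $a=\sigma(\text{tip})$; if this is the anchor, the cycle *closes* and we stop. Otherwise, since $a$ is not weak, some free request $q$ is matched to $a$ with probability at least $1/(20\Delta)$. Delete all other edges at $a$ and $q$, and append both to the path.

We also stop after $k_0$ prunes or $j_0$ advances.

Throughout, there are equally many free items and free requests, and at least $m/2$ of each. Given the history, $\sigma$ is a uniform bijection from the free requests and the tip to the free items and the anchor. Moreover,
$$\operatorname{pm}(H')\ge\operatorname{pm}(H)\Big(\frac{19}{20}\Big)^{k_0}(20\Delta)^{-j_0}\ge(\Delta/e)^{2m}\Big(\frac{19}{20}\Big)^{k_0}e^{-o(m)}. \tag{6}$$

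**Reaching $k_0$ dead items is unlikely.** Call a middle item *crowded* if at least $\Delta/12$ of its $H$-neighbors are dead when we stop. Each prune kills a neighbor of a given item with conditional probability at most $2\Delta/m$. The number of its dead neighbors is therefore dominated by a binomial variable of mean at most $\Delta/24$. By Chebyshev's inequality, the item is crowded with probability at most $24/\Delta$. By Markov's inequality, for large $\Delta$ fewer than $k_0/4$ items are crowded with probability at least $9/10$.

Suppose this event occurs and there are $k_0$ dead items. At most $12\theta m$ items have $\Delta/12$ or more neighbors on the path, and at most $40m/\Delta$ are unbalanced. For large $\Delta$ these two groups contain at most $k_0/4$ items in total.

So at least $k_0/2$ dead items each have at least $\Delta/3-2\Delta/12=\Delta/6$ free $H$-neighbors. The edges to those neighbors have been deleted. By (5),
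$$\operatorname{pm}(H')\le(\Delta/e)^{2m}(5/6)^{k_0/2}e^{o(m)}.$$
Since $\sqrt{5/6}<19/20$, this contradicts (6) for large $\Delta$. Thus we reach $k_0$ dead items with probability at most $1/10$.

**Closing a long cycle.** The probability of aborting is at most $2k_0/m\le1/24$. The probability of closing is at most $2j_0/m\le2\theta$.

There are always at least $\gamma m/2-k_0-j_0\ge\gamma m/4$ free marked items. So each advance after the first reveals one with conditional probability at least $\gamma/4$. By comparison with a binomial variable, the probability of completing $j_0/2$ advances with fewer than $\gamma\theta m/20$ marked items on the path tends to zero as $m\to\infty$.

Consequently, for each $j$ with $j_0/2<j\le j_0$, with probability at least $1/2$ we begin a $j$th advance with at least $\gamma\theta m/20$ marked items on the path. That advance closes the cycle with conditional probability at least $1/m$. These closing events are disjoint. Hence we close a cycle with this many marked items with probability at least $j_0/(4m)\ge\theta/5$.

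**Avoiding other cycles.** Condition on such an outcome. We count the perfect matchings of $H$ that send at most $m/20$ middle items to outer requests. Choose $\lfloor m/20\rfloor$ middle items containing these, and restrict all other middle items to their middle neighbors. By (5), the count is at most
$$\binom m{\lfloor m/20\rfloor}(\Delta/e)^{2m}(2/3)^{19m/20}e^{o(m)}\le(\Delta/e)^{2m}e^{-0.18m+o(m)}.$$
This is smaller than (6). So we can fix a perfect matching of $H'$, depending only on the history, that sends more than $m/20$ middle items to outer requests. None of these items is on the cycle, so at least $m/20-k_0\ge m/40$ are free.

This matching contains the forced edges of our cycle. A dead item can be matched only to an outer request or to a request that died strictly earlier. Hence any further cycle consists of free vertices.

Let there be $u$ free items, of which $v$ are matched to free requests. Reveal $\sigma$ on these $v$ requests one at a time. Until a cycle forms, exactly one remaining item would close one, namely the first item of the current path ending at that request. No further cycle forms with probability
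$$\prod_{i=0}^{v-1}\Big(1-\frac1{u-i}\Big)=\frac{u-v}{u}\ge\frac1{40}.$$
The lemma follows with $c_1=\gamma\theta/200$. ∎

## Appendix B. Proof of Lemma 2

Generate the round in two steps. First sample $2N$ items, $2N$ requests and their compatibility graph $G$. Then assign the items and the requests to their places in the two simulations by two independent uniform bijections. Since all types are independent, this gives the correct law.

**Part (a).** Condition on $G$ and put $k=\lceil N/\Delta^3\rceil$. Consider a set $I$ of items and a set $J$ of requests with $|I|=|J|\ge(1-20\delta)2N$. For each such pair, build a list of perfect matchings of $G[I,J]$, each sharing fewer than $k$ edges with the union of its predecessors. Stop when the list has $\Delta$ members or cannot be extended. Let $H_{I,J}$ be the union of the list. These graphs are fixed before the places are assigned.

A fixed matching of $k$ edges consists entirely of close pairs with probability at most
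$$\Big(\frac{2L+1}{2N-k}\Big)^k\le(5\delta)^k.$$
There are at most $16^N$ pairs $(I,J)$, and each $H_{I,J}$ has at most $4^{\Delta N}$ edge subsets. For small $\delta$, therefore, with probability at least $1-2^{-N}$ no $H_{I,J}$ contains a matching of $k$ close pairs.

On this event, whenever $G[I,J]$ has a perfect matching of close pairs, its list has $\Delta$ members. Otherwise that matching would extend the list. It remains to check that full lists give flexible graphs.

*Number of matchings.* Take a full list with $|I|=2m\ge N$. At most $N/\Delta^2$ items have an edge repeated in the list.

The theorem of Egorychev (1981) and Falikman (1981) states that an $n\times n$ doubly stochastic matrix has permanent at least $n!/n^n\ge e^{-n}$. So the sum of the $\Delta$ permutation matrices in the list has permanent at least $(\Delta/e)^{2m}$. Each perfect matching of $H_{I,J}$ contributes at most $\Delta^{N/\Delta^2}\le e^{2m/\Delta}$ to this permanent. This gives the required bound on $\operatorname{pm}(H_{I,J})$.

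*Balance.* The middle requests form a uniform $N$-subset of the $2N$ requests. For a fixed full list, let $F$ count the items that have $\Delta$ distinct neighbors and are unbalanced. The number of middle neighbors of an item of degree $\Delta$ has mean $\Delta/2$ and variance at most $\Delta/4$. Chebyshev's inequality gives $\mathbf E F\le18N/\Delta$.

Interchanging a middle and an outer request changes $F$ by at most $2\Delta$. Exposing the middle requests one at a time, Azuma's inequality yields
$$\mathbf P(F>19N/\Delta)\le e^{-N/(8\Delta^4)}.$$
There are at most $e^{4Nh(20\delta)}$ pairs $(I,J)$, where $h$ is the binary entropy in nats. For small $\delta$, with probability tending to one, every full list has at most $19N/\Delta+N/\Delta^2\le40m/\Delta$ unbalanced items.

*Marks.* With probability tending to one, simulation 2 receives at least $3\gamma N/4$ marked items. If $20\delta\le\gamma/4$, any $m\ge(1-20\delta)N$ of its items include at least $\gamma m/2$ marked ones.

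**Part (b).** Now condition only on the request types. For a fixed $U$, each item is marked and adjacent to $U$ with probability $\bar g(U)$, independently of the other items. A union bound over sets of requests and sets of items shows that (b) fails with probability at most $16^N\xi^{c_1N/2}$. For small $\xi$ this is at most $2^{-N}$.

All these failure probabilities tend to zero at rates that depend only on $\gamma$. ∎

## Appendix C. Theorems 1 and 2 under bounded dependence

Let $f\in[\alpha,1/\alpha]$ be the density of $\mu$ with respect to $\mu^\times$. We first compare the unpaired benchmarks of the two markets. We then turn the arrivals into strings with independent ends.

**Lemma 4.** $W(\mu^\times)\le C(\alpha)\,W(\mu)$.

*Proof.* Put $\varphi=f-1$ and $k=\lceil4\alpha^{-3}\rceil$. The function $\varphi$ integrates to zero in each variable, and $|\varphi|\le1/\alpha$. For $0\le i\le k$, let $\mu_i$ have density $f_i=1+i\varphi/k\ge\alpha$.

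In market $\mu_i$ with $i<k$, group the arrivals in twos. For a group $(x_1,y_1),(x_2,y_2)$, set
$$\psi=\frac{\varphi(x_1,y_1)+\varphi(x_2,y_2)-\varphi(x_1,y_2)-\varphi(x_2,y_1)}k,\qquad|\psi|\le\alpha^2.$$
Interchange the two requests with probability $\max(-\psi,0)/\big(f_i(x_1,y_1)f_i(x_2,y_2)\big)$.

The interchange reverses the sign of $\psi$. Hence the resulting two pairs have joint density $f_i(x_1,y_1)f_i(x_2,y_2)+\psi$. Integrating out either pair shows that the other has law $\mu_{i+1}$.

Feed the first pairs to one copy of an unpaired policy for $\mu_{i+1}$, and the second pairs to another. Each copy sees i.i.d. input with the correct law. An agent's two ends either arrive together in one copy or go to different copies, so there are no self-links. Therefore
$$W(\mu_i)\le2W(\mu_{i+1})+1\le4W(\mu_{i+1}),$$
and $W(\mu^\times)\le4^kW(\mu)$. ∎

**Forming rows.** Label each arrival *plain* with probability $\alpha/f(X,Y)$. Agents are independently plain with probability $\alpha$. Given the labels, their types are independent. Plain agents have law $\mu^\times$, and the others have a law with the same marginals.

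Let $\ell=2+\lceil4/\alpha\rceil$. Whenever at least $\ell$ agents are unassigned and at least two of them are plain, form a *row* of $\ell$ agents. Put plain agents first and last, and fill the other places with non-plain agents as far as possible. Break ties by arrival order.

Fewer than $\ell$ plain agents remain unassigned at the end of any period. Among the unassigned agents, let
$$\Phi=\#\text{non-plain}-\tfrac{\ell-2}{2}\,\#\text{plain}.$$
An arrival adds to $\Phi$ an i.i.d. increment with mean at most $-1$ and absolute value at most $\ell$. Forming a row either preserves $\Phi$ or leaves it nonpositive. So $(\Phi^+)^2$ has drift at most $-2\Phi^+ +\ell^2$, and the time average of $\mathbf E\Phi^+$ is at most $\ell^2/2$. The average number of unassigned agents is thus at most $\ell^2$.

**Forming strings.** Let $\pi$ be an unpaired policy for $\mu^\times$, and run $\ell-1$ copies of it. From each row, copy $i$ receives the item of the $i$th agent and the request of the $(i+1)$st. Given the labels, each copy has i.i.d. input with law $\mu^\times$.

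The links form strings. Call a string *complete* when it has $\ell$ agents. Every incomplete string has an unlinked fed end.

At most $T/\ell$ rows form by period $T$. The times between rows depend only on the labels and have mean at most $\ell+2/\alpha\le2\ell$. So each copy holds on average at most $2w(\pi)$ unlinked requests in real time. If $U_t$ is the number of agents who have arrived but have not joined a complete string, then
$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbf E U_t\le\ell^2+4\ell^2w(\pi). \tag{7}$$

**Running *Rewire*.** The two ends of a complete string belong to plain agents and have not been fed. Complete strings, in order of completion, are therefore i.i.d. arrivals with law $\mu^\times$. Run *Rewire* on them, treating each as one agent. Its cycles and chain-segments expand to valid exchanges of the original agents. Periodic altruists remain available, since at most $t$ strings are complete by period $t$.

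Suppose round $r$ begins after $a_r$ complete strings. At the end of period $t$ there have been $(t-U_t)/\ell$ of them. If this number lies in $[a_r,a_r+n_r)$, then $Q_t\le U_t+\ell S_r$. Moreover, either $\ell S_r\le U_t$, or $\ell a_r\le t<\ell(a_r+2S_r)$. Hence
$$\sum_{t\le T}Q_t\le2\sum_{t\le T}U_t+2\ell^2\sum_{r:\,a_r<T}S_r^2.$$
Combining (4), (7) and Lemma 4 proves both theorems. ∎

## Appendix D. Proof of Corollary 1

By Theorem 2, it suffices to bound $W$.

**Lower bound.** We adapt the argument that Blum and Mansour (2020) give for one type. Agent $t$ is still waiting at the end of period $t+j$ if she accepts none of the $Q_{t-1}$ waiting items and none of the next $j$ items. For any $J$, her expected wait truncated at $J$ is therefore at least
$$\mathbf E\sum_{j=0}^{J-1}(1-Y_t)^{Q_{t-1}+j}\ge\mathbf E\sum_{j=0}^{J-1}(1-Y_t)^j-\mathbf EQ_{t-1}.$$
Averaging over $t$ and then letting $J\to\infty$ gives $2w\ge M$.

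**Upper bound.** Assume $M<\infty$. For $j\ge1$, let class $j$ consist of the agents with $2^{-j}<Y\le2^{1-j}$, and let $\lambda_j$ be its probability. Then $\sum_j\lambda_j2^j\le2M$. By ignoring compatibilities at random, we may assume that class $j$ accepts with probability exactly $2^{-j}$.

Call class $j$ *hard* if $2^j>64M$, and *easy* otherwise. Give each hard class $b_j=\lceil4\lambda_j2^j\rceil$ seats, occupied by its longest-waiting agents. Then
$$\sum_{j\text{ hard}}b_j2^{-j}\le\frac4{32}+\frac1{32}=\frac5{32}.$$

The policy is as follows. If an arriving item is compatible with exactly one seated agent, she receives it. Otherwise it goes to a compatible waiting easy agent, if there is one. An arriving easy agent takes a compatible waiting item, if there is one.

A hard class with $n$ waiting agents has departure probability $d\ge\frac342^{-j}\min(n,b_j)$. The time average of $\mathbf E d$ is at most $\lambda_j$. So the average of $\min(n,b_j)$ is at most $\frac43\lambda_j2^j$.

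Let $v=(n-b_j)^+$. When $v>0$ we have $d\ge3\lambda_j$, and hence $d-\lambda_j\ge2^{-j-1}$. The drift of $v^2$ is thus at most $-2^{-j}v+\lambda_j+d$, and the average of $v$ is at most $2\lambda_j2^j$. These bounds hold over every finite horizon. The hard classes therefore contribute at most $8M$ in total.

Now let $n$ count the waiting easy agents. At least $n$ items are waiting. If $n\ge192M$, an easy agent joins with probability at most $e^{-3}$, and one leaves with probability at least $1-5/32-e^{-3}$. The drift of $n$ is then at most $-1/2$. It follows that the drift of $n^2$ is always at most $-n+576M+1$. Easy agents contribute at most $577M$, and $W\le585M$. ∎

## Appendix E. Proof of Theorem 3

There are $n$ goods, indexed modulo $n$. Each arrival has a uniformly random site $i$.

- With probability $2/3$ she is a *mover*, who owns good $i+1$ and accepts only good $i$.
- With probability $1/3$ she is a *local*, who owns good $i$ and accepts goods $i$ and $i+1$.

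**Unpaired exchange.** We assign each local one of her two goods on arrival. Counting arrivals up to period $t$, let
$$h_i(t)=\#\{\text{movers at }i\}-\#\{\text{locals at }i\text{ assigned good }i+1\}-\frac t{2n}.$$
An arriving local at $i$ is assigned good $i+1$ exactly when $h_i>0$.

The drift of $h_i$ is $-1/(6n)$ when $h_i>0$, and $1/(6n)$ otherwise. Its increment has second moment at most $2/n$. So the drift of $h_i^2$ is at most $-|h_i|/(3n)+2/n$, and the time average of $\mathbf E|h_i|$ is at most $6$.

The cumulative supply of good $i$ minus its assigned demand equals $h_{i-1}-h_i$. Linking greedily within each good leaves at most $|h_{i-1}-h_i|+1$ requests for it waiting. The extra one accounts for the ban on self-links. Hence $W\le13n$.

**Barter.** Consider the $s=\lfloor n\ln n/2\rfloor$ periods after period $t$, and condition on the history up to $t$. At least $n/2$ sites hold at most $2Q_t/n$ waiting movers each.

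For large $n$, a given site receives no mover in this window with probability $(1-2/(3n))^s\ge n^{-1/2}$. These events are pairwise negatively correlated. By Chebyshev's inequality, with probability $1-o(1)$ both of the following hold:

- one of the sites just described, say $i^*$, receives no mover;
- arriving movers outnumber arriving locals by at least $s/4$.

Among the agents matched in the window, let $F_i$ be the number of movers at $i$ minus the number of locals at $i$ who received good $i+1$. The number of these matched agents who own good $i$, minus the number who received it, is $F_{i-1}-F_i$.

Cycles contribute zero to this difference. The chain-segments in the window concatenate to one path, which contributes only $+1$ for its last good and $-1$ for its first. So any two of the $F_i$ differ by at most one.

Since $F_{i^*}\le2Q_t/n$, we get $\sum_iF_i\le2Q_t+n$. The number of matched movers is therefore at most $3Q_t+n$ plus the number of arriving locals. With probability $1-o(1)$, this gives
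$$Q_{t+s}+3Q_t\ge s/4-n.$$
For large $n$, it follows that $\mathbf EQ_{t+s}+3\mathbf EQ_t\ge s/5$ for every $t$. Averaging over $t$ yields $w\ge s/20\ge n\ln n/50$. ∎
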